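\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{times}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Rek}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\d{\,\mathrm{d}}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cG{\mathcal G}

\title{\bf Uniqueness of radial bound states for logarithmic Schr\"odinger equations with general potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the radial solutions of
\[
-\Delta u+V(|x|)u=u\log u^2,\qquad u\in H^1(\R^N),\quad N\geq2,
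\]
for a large class of singular or repulsive potentials. For every $k\geq0$ there is, up to sign, exactly one radial solution with $k$ nodes. It is nondegenerate and has Morse index $k+1$ in the radial class. The result applies to $V(r)=\alpha_1\log r+\alpha_2r^{\alpha_3}+\alpha_4$ with $\alpha_1>1-N$ and $\alpha_2,\alpha_3\geq0$, for which uniqueness was known for $k=0$ or for constant $V$. It also applies to $V(r)=-\alpha r^{-\gamma}$ with $\alpha>0$ and $0<\gamma<2$. For positive solutions we weaken the known hypotheses. Two counterexamples delimit these results. The condition which ensures uniqueness for $k=0$ does not ensure it for any $k\geq1$, and monotonicity of $V$ ensures uniqueness for $k=0$ if and only if $N\leq3$.
\end{abstract}

\noindent{\bf Keywords:} Uniqueness and nondegeneracy; Nodal solutions; Logarithmic nonlinearity; Singular and repulsive potentials

\medskip\noindent{\bf AMS} Subject Classification: 35A02, 35J61, 34B40, 35Q55.

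\section{Introduction}

This paper is concerned with the radial solutions, positive or sign-changing, of
\begin{equation}\label{P}
-\Delta u+V(|x|)u=u\log u^2,\qquad u\in H^1(\R^N),
\end{equation}
where $N\geq2$. They are the profiles of standing waves for the logarithmic Schr\"odinger equation of Bia\l ynicki-Birula and Mycielski \cite{BM}; see \cite{Carles} for a survey. By a \emph{bound state} we mean a nontrivial radial solution $u\in H^1(\R^N)\cap C(\R^N)\cap C^2(\R^N\setminus\{0\})$. Its \emph{nodes} are its zeros in $0<r<\infty$.

When $V$ is constant, the picture is complete. Uniqueness of the positive solution follows from \cite{ST,dMS,Troy,ZZ}. Berestycki and Lions \cite{BL} conjectured that, for suitable nonlinearities, a bound state is determined up to sign by its number of nodes. Tang \cite{Tang} proved this for the power nonlinearity when $N\geq3$. Adapting his method, Liu, Sun and Zou \cite{LSZ} proved it for \eqref{P} with $V=0$ and $N\geq2$, which answered a question of Troy \cite{Troy}. See also \cite{CGY} for $N=2$, \cite{CW} for balls, and \cite{Bad} for the power nonlinearity on manifolds.

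For nonconstant $V$, existence results can be found in \cite{Shuai,ITWZ}. The main uniqueness theorem is due to C.~Zhang and L.~Zhang \cite{ZZ}, who built on \cite{KT,BO}. It involves the function
\[
G(r)=V(r)+\frac{(N-1)(N-3)}{4r^2}+(N-1)\log r.
\]
They proved that \eqref{P} has a unique positive bound state, and that it is nondegenerate, under the following conditions.
\begin{enumerate}
\item[(V1)] $V\in C^2((0,\infty))$, $\liminf_{r\to\infty}V(r)/\log r>1-N$, and $V(|x|)\in L^q_{loc}(\R^N)$ for some $q>N$.
\item[(V2)] If $N\leq3$, then $G'>0$ and $\liminf_{r\to0}G'>0$. If $N\geq4$, then $\limsup_{r\to0}r^3G'<0$, and $r^3G'$ has exactly one zero, which is simple.
\end{enumerate}
To our knowledge, no uniqueness theorem for sign-changing solutions of \eqref{P} with a nonconstant potential is available. Our main purpose is to prove one.

We begin with positive solutions, for which we assume
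\begin{enumerate}
\item[(H1)] $V\in C^1((0,\infty))$ and $V(|x|)\in L^q_{loc}(\R^N)$ for some $q>N/2$.
\item[(H2)] There is $r_G\geq0$ such that $G'\leq0$ in $(0,r_G)$ and $G'\geq0$ in $(r_G,\infty)$. Moreover, $G$ is not constant near infinity.
\end{enumerate}
These follow from (V1) and (V2). Under (H1), radial weak solutions of \eqref{P} have the regularity required above. A bound state $u$ is called \emph{nondegenerate} if
\begin{equation}\label{L}
-\Delta\phi+(V-\log u^2-2)\phi=0
\end{equation}
has no nontrivial radial solution in $H^1(\R^N)$. Its \emph{radial Morse index} is the largest dimension of a space of radial functions in $C_0^\infty(\R^N)$ on which the quadratic form of \eqref{L} is negative definite.

\begin{Thm}\label{T1}
Assume (H1) and (H2). Then \eqref{P} has exactly one positive bound state. It is nondegenerate and its radial Morse index is $1$.
\end{Thm}

To treat all bound states, we assume
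\begin{enumerate}
\item[(H3)] $V\in C^2((0,\infty))$, and one of the following holds:
\begin{enumerate}[(a)]
\item $r^\kappa G'(r)$ is nondecreasing for some $\kappa\in[0,2]$;
\item $r^3V'(r)$ is nondecreasing;
\item $N=2$, $rV'(r)$ is nondecreasing, and $rV'(r)\geq-1$.
\end{enumerate}
\end{enumerate}
Our main result is the following.

\begin{Thm}\label{T2}
Assume (H1) and (H3).
\begin{enumerate}[\rm(i)]
\item If $G'\leq0$ in $(0,\infty)$, then \eqref{P} has no bound state.
\item Otherwise, the bound states of \eqref{P} are exactly $\pm u_0,\pm u_1,\pm u_2,\dots$, where $u_k$ has $k$ nodes and $0<u_0(0)<u_1(0)<\cdots$. Each $u_k$ is nondegenerate, has radial Morse index $k+1$, and satisfies $|u_k(r)|\leq C_ke^{-r^2/2+C_kr}$.
\end{enumerate}
\end{Thm}

Under (b) or (c), it is always (ii) that occurs. The first family below is the model family of \cite{ZZ}, with its full range of parameters.

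\begin{Cor}\label{C1}
The conclusion of Theorem \ref{T2}(ii) holds for
\begin{enumerate}[\rm(i)]
\item $V=\alpha_1\log r+\alpha_2r^{\alpha_3}+\alpha_4$ with $N\geq2$, $\alpha_1>1-N$, $\alpha_2,\alpha_3\geq0$ and $\alpha_4\in\R$;
\item $V=\alpha r^{-\gamma}$ with $0<\gamma<2$, where $\alpha\in\R$ if $N\geq3$, and $\alpha\leq0$ if $N=2$.
\end{enumerate}
If $N\geq3$, $V=\alpha\log r$ and $\alpha\leq1-N$, then there is no bound state.
\end{Cor}

Two stronger statements suggest themselves. One is that (V2) alone gives uniqueness for every number of nodes. The other is that every increasing potential has only one positive bound state, so that (V2) could be removed from \cite[Corollary 1.2]{ZZ}. Both are false.

\begin{Thm}\label{T3}
\begin{enumerate}[\rm(i)]
\item Let $N\geq2$ and $k\geq1$. There is a smooth bounded potential satisfying (V1) and (V2) for which \eqref{P} has at least three bound states with $k$ nodes and $u(0)>0$.
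\item Let $N\geq4$. There is a potential, smooth on $\R^N$, with $V'>0$ in $(0,\infty)$ and $V=2r^2-2N$ for $r\geq1$, for which \eqref{P} has at least two positive bound states.
\end{enumerate}
\end{Thm}

If $N\leq3$, then $V'\geq0$ implies $G'>0$. So Theorems \ref{T1} and \ref{T3} give

\begin{Cor}\label{C2}
The positive bound state of \eqref{P} is unique for every nondecreasing $V$ satisfying (H1) if and only if $N\leq3$.
\end{Cor}

\begin{Rek}
\begin{enumerate}[\rm(i)]
\item Theorem \ref{T1} admits the Coulomb singularity, which (V1) excludes, and needs no growth rate at infinity. A relaxation of (V2) similar to (H2) is noted in \cite[Remark 1.1(i)]{ZZ} for uniqueness. We do not treat the auxiliary perturbed equation of \cite{ZZ}, nor nonradial solutions of \eqref{L}.
\item The case $V=0$ of Theorem \ref{T2} gives a new proof of \cite[Theorem 1.1]{LSZ}.
\item We do not claim that (H3) is optimal. In all three cases, $r^3G'$ is nondecreasing on the set where it is positive. We have not been able to decide whether this property, together with (H1) and (H2), suffices.
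\end{enumerate}
\end{Rek}

We use the shooting method of \cite{Coffman,Kwong}, together with the change of variables and the energy from \cite{ZZ}. The difficulty is to follow the derivative of the solution with respect to $u(0)$ through the nodes. In \cite{Tang,LSZ} this is done by an induction over the nodal intervals. Here we rewrite the linearized equation as a system for a Wronskian and for the variation of the energy, and we find explicit solutions of the associated Riccati inequality which are continuous across the nodes. This yields one monotone quantity on the whole half-line.

Section \ref{sec2} sets up the shooting problem and proves the decay estimate. Section \ref{sec3} reduces uniqueness and nondegeneracy to a transversality property and proves Theorem \ref{T1}. Section \ref{sec4} contains the proof of Theorem \ref{T2}, and Section \ref{sec5} the counterexamples. The Appendix treats the initial value problem and two elementary inequalities.

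\section{Shooting and decay estimate}\label{sec2}

Throughout, we assume (H1) and consider
\begin{equation}\label{IV}
u''+\frac{N-1}ru'=(V-\log u^2)u\quad\text{in }(0,\infty),\qquad u(0)=\beta,
\end{equation}
for $u\in C([0,\infty))\cap C^2((0,\infty))$. The following facts are proved in the Appendix.

\begin{Lem}\label{ivp}
\begin{enumerate}[\rm(i)]
\item For $\beta\geq0$, \eqref{IV} has a unique solution $u(\cdot;\beta)$. It depends continuously on $\beta$, locally uniformly in $[0,\infty)$. If $\beta>0$, its zeros are simple.
\item The functions $u$ and $u'$ are $C^1$ in $(r,\beta)\in(0,\infty)^2$. The function $\phi=\partial_\beta u$ solves \eqref{L} with $\phi(0)=1$, and every radial solution of \eqref{L} that is continuous at $0$ is a multiple of $\phi$. Moreover, $ru'\to0$ and $r\phi'\to0$ as $r\to0$.
\item For each $j\geq1$, the $j$-th zero of $u(\cdot;\beta)$ exists for large $\beta$ and tends to $0$ as $\beta\to\infty$.
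\item There is a sequence $r_n\to0$ with $r_n^2V(r_n)\to0$ and $r_n^3V'(r_n)\geq-2$.
\end{enumerate}
\end{Lem}

For $\beta>0$, set
\[
v=r^{\frac{N-1}2}u,\qquad g=G',\qquad \ell=\log v^2-G,\qquad E=(v')^2+(\ell-1)v^2.
\]
Then
\begin{equation}\label{E}
v''=-\ell v,\qquad E'=-gv^2,
\end{equation}
and $E>0$ at the zeros of $v$. Where $v\neq0$, we put
\[
W=-\frac{v'}v,\qquad z=\frac E{v^2},\qquad p=1+z=W^2+\ell.
\]
These functions satisfy
\begin{equation}\label{Wz}
W'=1+z,\qquad z'=2Wz-g,\qquad \ell'=-2W-g.
\end{equation}
By Lemma \ref{ivp}(ii), as $r\to0$,
\begin{equation}\label{zero}
rW\to-\frac{N-1}2,\qquad r^2z=\frac{N-1}2-r^2V+o(1).
\end{equation}
In particular, $E(r_n)>0$ for large $n$. Where $E>0$, we also use $K=G-\log E$, for which
\begin{equation}\label{K}
K'=g\Big(1+\frac{v^2}E\Big),\qquad K=W^2-z-\log z-1\quad\text{if }v\neq0.
\end{equation}

In the rest of this section we assume (H2) as well.

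\begin{Pro}\label{energy}
\begin{enumerate}[\rm(i)]
\item If $E(\bar r)\leq0$, then $v$ has no zero in $[\bar r,\infty)$, $E$ is negative for large $r$, and $u\notin L^2(\R^N)$.
\item The function $u$ is a bound state if and only if it has finitely many zeros and $E>0$ in $(0,\infty)$. In this case $W\geq r-C$ for large $r$, and $|u|\leq Ce^{-r^2/2+Cr}$.
\end{enumerate}
\end{Pro}

\begin{proof}
(i) Since $E(r_n)>0$ and $E$ is nondecreasing in $(0,r_G)$, we have $\bar r>r_G$. So $E\leq0$ in $[\bar r,\infty)$, which excludes zeros. By (H2), $E\leq-c<0$ in some interval $[a,\infty)$. There $W'\leq1-cv^{-2}$. If $v\in L^2(a,\infty)$, then $\int_a^rv^{-2}\geq(r-a)^2\|v\|_{L^2(a,\infty)}^{-2}$. Hence $W\to-\infty$ and $|v|$ eventually increases, a contradiction.

(ii) Let $u$ be a bound state. Then $E>0$ by (i), so $v^2>e^{G+1}$ wherever $v'=0$. Since $v\in H^1(1,\infty)$, we have $v\to0$, while $G$ is bounded below near infinity. Thus $v'\neq0$ for large $r$, and there are finitely many zeros.

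Conversely, if $E>0$, then $W'>1$ beyond the last zero, which gives both estimates. For large $r$ we have $\ell<0$, so $|v|$ is convex and decreasing. Thus $v'$ is bounded and integrable, hence square integrable, near infinity. Multiplying \eqref{IV} by $r^{N-1}u$ and integrating shows that $\nabla u\in L^2$ near the origin.
\end{proof}

For $k\geq0$, define
\begin{align*}
\cN_k&=\{\beta>0: u(\cdot;\beta)\text{ has at least $k$ zeros}\},\\
\cG_k&=\{\beta>0: u(\cdot;\beta)\text{ is a bound state with exactly $k$ zeros}\},\\
\cP_k&=\{\beta>0: u(\cdot;\beta)\text{ has exactly $k$ zeros and $E<0$ somewhere}\}.
\end{align*}
By Lemma \ref{ivp} and Proposition \ref{energy}, the sets $\cN_k$ and $\cP_k$ are open, $\cN_k$ contains all large $\beta$, and we have the disjoint union
\begin{equation}\label{partition}
\cN_k=\cP_k\cup\cG_k\cup\cN_{k+1}.
\end{equation}

\begin{Lem}\label{small}
Every sufficiently small $\beta>0$ belongs to $\cP_0$.
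\end{Lem}

\begin{proof}
Fix $a>r_G$ with $c:=\int_{a+2}^{a+3}g>0$. Let $\bar u$ be the radial solution of $\Delta\bar u=V\bar u$ with $\bar u(0)=1$, constructed as in Lemma \ref{ivp}. Choose $\delta\in(0,a)$ such that $r^{(N-1)/2}\bar u$ is positive and has positive derivative in $(0,\delta]$.

As $\beta\to0$, we have $u\to0$ uniformly in $[0,a+3]$. While $0<u<1$ and $r\leq\delta$,
\[
\big(r^{N-1}(u'\bar u-u\bar u')\big)'=-r^{N-1}u\bar u\log u^2\geq0.
\]
So $u/\bar u$ is nondecreasing, and $v,v'>0$ in $(0,\delta]$. In $[\delta,a+3]$ we have $\ell\to-\infty$ uniformly, so $v,v'>0$ there too, by \eqref{E}.

Suppose that $\beta\notin\cP_0$. Then $E>0$ in $(0,a+3]$, and $E\geq cv^2(a+2)$ in $[a,a+2]$ by \eqref{E}. Recall that $(v')^2=E+(1-\ell)v^2$. Using this in $[a,a+1]$ gives $v(a+1)\geq\sqrt c\,v(a+2)$. Using it in $[a+1,a+2]$ gives $v'/v\geq\sqrt{-\ell}$, so $v(a+1)/v(a+2)\to0$ as $\beta\to0$. These are incompatible for small $\beta$.
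\end{proof}

The next lemma shows that at most one zero is gained near a bound state. Statements of this type go back to \cite{MTW}.

\begin{Lem}\label{gap}
Assume that $\liminf_{r\to\infty}r^3g>0$, and let $\beta_*\in\cG_k$. Then every $\beta\in\cN_{k+1}$ close enough to $\beta_*$ belongs to $\cP_{k+1}$.
\end{Lem}

\begin{proof}
Fix $R>r_G$ beyond the last zero of $u(\cdot;\beta_*)$, with $W(R;\beta_*)>0$. Suppose that $\beta\to\beta_*$ along a sequence in $\cN_{k+1}\setminus\cP_{k+1}$. The $(k+1)$-th zero $\rho$ of $v$ tends to infinity. Moreover, $E>0$ up to the next zero, or everywhere if there is none. Thus $W'>1$ and $W>0$ in $[R,\rho)$, and $W$ has a first zero $m$ in $(\rho,\infty)$.

One of the intervals $(R,\rho)$ and $(\rho,m)$ has length $L\geq(m-R)/2$, and we may assume $L\geq4$. In the half of this interval adjacent to $\rho$, we have $|W|\geq L/2$. This half contains a point where $W'\leq W^2/4$, for otherwise $1/W$ would vary there by more than $L/8\geq2/L$. At that point, \eqref{K} gives $K\geq W^2-2z\geq L^2/8$. Since $K$ is nondecreasing and $W(m)=0$, it follows that
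\begin{equation}\label{zm}
z(m)\leq e^{-K(m)}\leq e^{-(m-R)^2/32}.
\end{equation}
In particular, we may assume $z(m)<e^{-2}$. To the right of $m$, as long as $z\leq1$, \eqref{Wz} gives $W\leq2(r-m)$ and $z\leq z(m)e^{2(r-m)^2}$. So these bounds hold in $[m,m+1]$, where consequently $v^2\geq e^{-2}v^2(m)$. Now $E(m+1)>0$ yields
\[
z(m)\geq e^{-2}\int_m^{m+1}g\geq cm^{-3}.
\]
This contradicts \eqref{zm}, since $m\to\infty$.
\end{proof}

\section{Uniqueness and nondegeneracy of the positive solution}\label{sec3}

Assume (H1) and (H2), and let $u=u(\cdot;\beta)$ be a bound state. Set
\[
\psi=\partial_\beta v,\qquad A=v'\psi-v\psi',\qquad \eta=\partial_\beta W=\frac A{v^2}=-\Big(\frac\psi v\Big)'.
\]
Since $\psi''=-(\ell+2)\psi$, we have $A'=2v\psi$. Also $A=r^{N-1}(u'\phi-u\phi')\to0$ as $r\to0$. Hence
\begin{equation}\label{A0}
A=2\int_0^rv\psi>0\ \text{ for small }r,\qquad \lim_{r\to0}\frac{rA'}A=N,\qquad\lim_{r\to0}\eta=0.
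\end{equation}
Differentiating \eqref{Wz} with respect to $\beta$, we find that away from the nodes
\begin{equation}\label{eta}
\eta'=\partial_\beta z,\qquad (v^2\eta')'=2E\eta.
\end{equation}
We call $u$ \emph{transversal} if $A>0$ in $(0,\infty)$ and there is $R$, larger than all the nodes, with $W(R)>0$ and $\eta'(R)>0$.

\begin{Lem}\label{trans}
Let $\beta_*\in\cG_k$, and let $u(\cdot;\beta_*)$ be transversal. Then it is nondegenerate and has radial Morse index $k+1$. Moreover, for some $\delta>0$,
\[
(\beta_*-\delta,\beta_*)\subset\cP_k,\qquad(\beta_*,\beta_*+\delta)\subset\cN_{k+1}.
\]
\end{Lem}

\begin{proof}
Put $h=-\psi/v$. By \eqref{eta}, $h''=\eta'\geq cv^{-2}$ in $[R,\infty)$, so $h\to+\infty$. If $\psi$ were bounded in $[R,\infty)$, we would get $h''\geq c'h^2$, and $h$ would blow up at a finite point. Hence $\phi\notin H^1(\R^N)$. An $H^1$ solution of \eqref{L} is continuous at $0$ by (H1) and elliptic regularity. So nondegeneracy follows from Lemma \ref{ivp}(ii).

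Since $A>0$, the function $h$ is strictly increasing in each of the $k+1$ nodal intervals. It runs from $-1/\beta_*$ to $+\infty$ in the first one, and from $-\infty$ to $+\infty$ in the others. Also $\psi\neq0$ at the nodes. Thus $\phi$ has exactly $k+1$ zeros. By Sturm's oscillation theorem, the radial Morse index is $k+1$.

Let $\beta\neq\beta_*$ be close to $\beta_*$, so that $u(\cdot;\beta)$ has exactly $k$ zeros in $(0,R]$. Denote by the subscripts $1$ and $2$ the solutions belonging to the smaller and the larger of $\beta,\beta_*$. By transversality,
\[
0<W_1(R)<W_2(R),\qquad 0<z_1(R)<z_2(R).
\]
Let $[R,R')$ be the maximal interval in which $v_1v_2\neq0$ and $z_1>0$. There $W_1>0$, and $d=W_2-W_1$ satisfies
\[
d'=z_2-z_1,\qquad d''=2W_2d'+2z_1d.
\]
So $d$ and $d'$ are positive and increasing, and $d''\geq2dd'$. Hence $d'\geq\max\{d'(R),d^2-C\}$, which forces $R'<\infty$.

If $\beta>\beta_*$, then $v_1$ is the bound state, so $v_2(R')=0$ and $\beta\in\cN_{k+1}$. If $\beta<\beta_*$, then $v_2$ is the bound state. In that case $W_1<W_2$ stays bounded, so $v_1(R')\neq0$ and $z_1(R')=0$. Thus $\beta\in\cP_k$ by Proposition \ref{energy}(i).
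\end{proof}

\begin{Lem}\label{step}
Suppose that $\cN_k=(b,\infty)$, that $\cP_k$ contains all $\beta>b$ close to $b$, and that all bound states with $k$ nodes and $u(0)>0$ are transversal. Then there is $\beta_k>b$ such that $\cG_k=\{\beta_k\}$ and $\cN_{k+1}=(\beta_k,\infty)$.
\end{Lem}

\begin{proof}
Let $\beta_k=\inf\cN_{k+1}>b$. Since $\cP_k$ and $\cN_{k+1}$ are open, \eqref{partition} gives $\beta_k\in\cG_k$. By Lemma \ref{trans}, $\cG_k$ has no smaller element, and $\cN_{k+1}$ contains all $\beta>\beta_k$ close to $\beta_k$. If $\cN_{k+1}\neq(\beta_k,\infty)$, there is a smallest $\beta>\beta_k$ outside $\cN_{k+1}$. It is not in the open set $\cP_k$, so it lies in $\cG_k$. But then the points just below it lie in $\cP_k$ by Lemma \ref{trans}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u$ be a positive bound state. By \eqref{A0}, there are arbitrarily small $r$ with $\eta(r)>0$ and $\eta'(r)>0$. Since $E>0$, \eqref{eta} shows that both inequalities persist for all larger $r$. So $u$ is transversal. We conclude by Lemmas \ref{small}, \ref{trans} and \ref{step}.
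\end{proof}

\section{Uniqueness and nondegeneracy of nodal solutions}\label{sec4}

Let $u$ be a bound state with $u(0)>0$. Until the end of Subsection \ref{sec43}, we assume (H1), (H2) and $V\in C^2((0,\infty))$. The coefficients in \eqref{eta} degenerate at the nodes, so we use instead
\[
B=\partial_\beta E=2v'\psi'+2\ell v\psi,\qquad D=E+v^2=pv^2.
\]
The functions $A$, $B$ and $D$ are continuous in $(0,\infty)$, and $D>0$. From $2vv'A+v^2B=2v\psi D$ and \eqref{E}, we obtain, away from the nodes,
\begin{equation}\label{AB}
A'=\frac{B-2WA}p,\qquad B'=-gA',\qquad D'=-\frac{2W+g}pD.
\end{equation}
A \emph{barrier} for $u$ is a continuous function $S$ on $(0,\infty)$ which is $C^1$ outside a finite set containing the nodes and satisfies
\begin{enumerate}
\item[(B1)] $\sigma:=(S+g)(2W-S)/p-S'\geq0$ outside this finite set;
\item[(B2)] $\limsup_{n\to\infty}\big[r(S-2W)/p\big]_{r=r_n}<N$, with $r_n$ as in Lemma \ref{ivp}(iv);
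\item[(B3)] $(2W-S)/p\leq4W+g$ for large $r$.
\end{enumerate}

\begin{Pro}\label{barrier}
A bound state which admits a barrier is transversal.
\end{Pro}

\begin{proof}
Put $F=B-SA$. By \eqref{AB},
\[
F'=-\frac{S+g}pF+\sigma A,\qquad\Big(\frac AD\Big)'=\frac F{pD}+\frac{S+g}p\,\frac AD.
\]
Hence the continuous function $Z=AF/D$ satisfies
\begin{equation}\label{mono}
Z'=\frac{F^2}{pD}+\frac{\sigma A^2}D\geq0
\end{equation}
outside a finite set. So $Z$ is nondecreasing in $(0,\infty)$. Away from the nodes,
\begin{equation}\label{Z}
Z=\frac1{v^2}\Big(AA'+\frac{2W-S}pA^2\Big).
\end{equation}
By \eqref{A0} and (B2), $Z(r_n)>0$ for large $n$. Thus $Z>0$ everywhere, and so $A>0$ everywhere.

Suppose that $\eta'\leq0$ for all large $r$. Then $\eta$ is bounded and $A'=(v^2\eta)'\leq0$ for large $r$. By \eqref{Z} and (B3),
\[
Z\leq C(4W+g)v^2=-C(2v^2+E)'.
\]
The right side is integrable at infinity, because $2v^2+E>0$. This is impossible, since $Z$ is positive and nondecreasing. So there are arbitrarily large $R$ with $\eta'(R)>0$.
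\end{proof}

We now construct a barrier in each case of (H3). We write $y=rg$.

\subsection{The case (H3)(a)}

Let $\kappa=\kappa(r)$ be continuous and piecewise $C^1$, with $0\leq\kappa\leq3+z/2$. Set
\begin{equation}\label{S1}
S=\frac{\kappa z-y}{rp}.
\end{equation}
At a node $z\to+\infty$, so $S$ extends continuously with the value $\kappa/r$. Since $S\geq-g/p$, (B3) holds. Next,
\[
\frac{r(S-2W)}p=\frac{\kappa z-y}{p^2}-\frac{2rW}p.
\]
Along $r_n$ we have $r^2z\to(N-1)/2$ and $r^2y\geq-C$. So the upper limit in (B2) is at most $1/2$, and (B2) holds. Finally, $S+g=(y+\kappa)z/(rp)$, and \eqref{Wz} gives
\begin{equation}\label{sigma1}
r^2p\,\sigma=(\kappa-r\kappa')z+y^2+\kappa y+r^2g'-(y+\kappa)^2\frac{z^2}{p^2}.
\end{equation}
By the Cauchy--Schwarz inequality, $(y+\kappa)^2\leq(y^2+\kappa z)(1+\kappa/z)$. Therefore
\begin{equation}\label{CS}
(y+\kappa)^2\frac{z^2}{p^2}\leq y^2+\kappa z\qquad\text{whenever }z^2+\kappa z\leq(1+z)^2.
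\end{equation}
Under (H3)(a), take for $\kappa$ the constant in that hypothesis. Then \eqref{CS} applies for all $z>0$, and $r^2p\,\sigma\geq\kappa y+r^2g'=r^{2-\kappa}(r^\kappa g)'\geq0$. So $S$ is a barrier.

\subsection{The case (H3)(b)}

Here $r^3V'$ has a limit in $[-\infty,\infty)$ as $r\to0$. This limit is $0$, since otherwise $|V|\geq cr^{-2}$ near $0$, contrary to (H1). Hence
\begin{equation}\label{b0}
V'\geq0,\qquad\lim_{r\to0}r^2V=0,\qquad(r^3g)'\geq2(N-1)r.
\end{equation}
We use the Pohozaev function
\[
\Pi=rE-vv'=v^2(rz+W).
\]
By \eqref{E} and \eqref{Wz}, $\Pi'=\Lambda v^2$, where
\begin{equation}\label{Lam}
\begin{gathered}
\Lambda=2\ell-1-y=2z+1-2W^2-y,\\
r\Lambda'=-4rW-\frac{(r^3g)'}r\leq-4rW-2(N-1).
\end{gathered}
\end{equation}
For $V=0$, the sign of $\Pi$ was determined in \cite{LSZ}, following \cite{Tang}.

\begin{Lem}\label{Pi}
We have $\Pi\geq0$ in $(0,\infty)$.
\end{Lem}

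\begin{proof}
The function $\Pi$ is positive at the nodes and for large $r$. By \eqref{zero} and \eqref{b0}, $\Pi=r^{N-2}u^2(r^2z+rW)\to0$ as $r\to0$. So if the claim fails, $\Pi$ has a negative minimum at a point where $v\neq0$. At this point, with $X=rW$,
\[
r^2z<-X,\qquad\Lambda=0,\qquad\Lambda'\geq0.
\]
By \eqref{Lam}, $X\leq-(N-1)/2$, and hence $-2X(1+X)\leq-(N-1)(N-3)/2$. This gives the contradiction
\[
0=r^2\Lambda<-2X(1+X)+r^2-r^3g\leq(2-N)r^2-r^3V'\leq0.\qedhere
\]
\end{proof}

Away from the nodes, set
\[
H=\Pi+rv^2=v^2(rp+W),\qquad\theta=\frac{rv^2}H,\qquad m=1-2rW,\qquad t=\Lambda-2.
\]
Lemma \ref{Pi} gives $0<\theta\leq1$. Define
\[
S=2W+DQ,\qquad Q=\frac mH+\frac{rv^2t}{H^2}.
\]
Since $p\theta=1-\theta W/r$, we have
\begin{equation}\label{S2}
\frac{r(S-2W)}p=\theta(m+\theta t),\qquad rS=\Big(1-\frac{\theta W}r\Big)(1+\theta t)+2\theta W^2.
\end{equation}
On approaching a node, $|W|\to\infty$ while $\ell$ and $t$ are $O(\log|W|)$. Thus $\theta W^2\to1$ and $rS\to3$. So $S$ extends continuously across the nodes.

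\medskip\noindent\textbf{Verification of (B1).}
By \eqref{Wz} and \eqref{AB},
\[
Q'+v^2Q^2+\frac2{v^2}=-\frac\sigma D.
\]
We compute the left side from
\[
m'=-\frac{2H}{v^2},\qquad(rv^2)'=mv^2,\qquad H'=(t+2+m)v^2.
\]
The result is
\begin{align*}
-\frac{H^2\sigma}{v^2D}&=-m(t+2+m)+mt+rt'-2\theta t(t+2+m)+(m+\theta t)^2\\
&=rt'-2m-4\theta t-\theta(2-\theta)t^2.
\end{align*}
By \eqref{Lam}, $rt'-2m\leq-2N\leq-4$. Also $\theta(2-\theta)\geq\theta^2$. So the last expression is at most $-(2+\theta t)^2$, and $\sigma\geq0$.

\medskip\noindent\textbf{Verification of (B2).}
By \eqref{Lam}, $\Lambda-2\log u^2$ is nonincreasing near $0$. Hence, as $r\to0$,
\[
\Big(\frac1\theta-1\Big)rv^2=\Pi=\int_0^r\Lambda v^2\geq(\Lambda(r)-o(1))\int_0^rv^2,\qquad\int_0^rv^2=\frac{rv^2}{N+o(1)}.
\]
Thus $\theta^2t\leq N\theta(1-\theta)-2\theta^2+o(1)$. Since $m\to N$,
\[
\theta(m+\theta t)\leq N-N(1-\theta)^2-2\theta^2+o(1)\leq N-\frac{2N}{N+2}+o(1).
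\]

\medskip\noindent\textbf{Verification of (B3).}
For large $r$ we have $W>0$, $y\geq0$ and $\theta W\leq r$. Hence
\[
-(m+\theta t)=2rW-1+\theta(1+y+2W^2-2z)\leq4rW+y,
\]
and (B3) follows from \eqref{S2}. So $S$ is a barrier.

\subsection{The case (H3)(c)}\label{sec43}

Now $N=2$ and
\[
y=a+\e,\qquad\text{where }\ a(r)=rV'+1,\quad\e(r)=\frac1{2r^2}.
\]
The function $a$ is nonnegative and nondecreasing. Therefore $g>0$ and
\begin{equation}\label{c0}
r^2g'+3y=2y+ry'\geq2a.
\end{equation}
Let $r_0$ be the unique solution of $\e=\frac12+\frac23a$. Write $\e_0=\e(r_0)$ and $a_0=a(r_0)$, and put $T=G(r_0)-G$.

\begin{Lem}\label{Tz}
In $(0,r_0]$ we have $0\leq T\leq\min\{z,\frac23y\}$, where $z=+\infty$ at the nodes.
\end{Lem}

\begin{proof}
Let $s=\e/\e_0\geq1$. Since $a\leq a_0\leq\frac32\e_0$,
\begin{equation}\label{Tup}
T\leq\e_0\Big(\frac{s-1}2+\frac34\log s\Big).
\end{equation}
As $\log s\leq\frac29s+\log\frac92-1\leq\frac29s+\frac23$, we get $T\leq\frac23\e\leq\frac23y$.

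Let $r_*$ be the first zero of $W$. It lies in the first nodal interval. We claim that
\begin{equation}\label{zG}
z+G\geq z(r_*)+G(r_*)\quad\text{in }(0,\infty).
\end{equation}
In $(0,r_*)$ this follows from $(z+G)'=2Wz<0$. For $r\geq r_*$, define $\underline z>0$ by $\underline z+\log\underline z+1=-K$. By \eqref{K}, $\underline z\leq z$, with equality at $r_*$, and
\[
\Big(1+\frac1{\underline z}\Big)\underline z'=-g\Big(1+\frac1z\Big).
\]
So $\underline z'\geq-g$, which proves \eqref{zG}.

If $r_*\geq r_0$, then \eqref{zG} gives $z\geq T$. If $r_*<r_0$, it remains to show that $z(r_*)\geq T(r_*)$. Put $\omega=\log u^2-V=\ell-\e/2$, $\omega_*=\omega(r_*)$ and $\e_*=\e(r_*)$. In $(0,r_*)$, $v$ is increasing and $r\omega'=-2rW-a\geq-a_0$. Hence
\[
u\leq u(r_*)(r_*/r)^{1/2},\qquad\omega\leq\omega_*+a_0\log(r_*/r).
\]
Since $(ru')'=-r\omega u$ and $W(r_*)=0$,
\[
\frac12=-\frac{r_*u'(r_*)}{u(r_*)}=\int_0^{r_*}\omega\,\frac u{u(r_*)}\,r\d r\leq r_*^2\Big(\frac23\omega_*^++\frac49a_0\Big).
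\]
That is, $\omega_*^+\geq\frac32\e_*-\frac23a_0$. The right side is positive, because $\e_*>\e_0>\frac23a_0$. Using $\frac23a_0+1=\e_0+\frac12\leq2\e_0$ and \eqref{Tup}, we conclude that
\[
z(r_*)=\omega_*+\frac{\e_*}2-1\geq2(\e_*-\e_0)\geq T(r_*).\qedhere
\]
\end{proof}

Take $S$ as in \eqref{S1}, with $\kappa=3+\nu$ and $\nu=\frac12T^+$. By Lemma \ref{Tz}, $\kappa\leq3+z/2$, so only (B1) needs to be checked. In $(0,r_0)$ we have $-r\kappa'=y/2$ and $\nu\leq\min\{z/2,y/3\}$. By \eqref{sigma1}, \eqref{c0} and Lemma \ref{alg}(ii),
\[
r^2p\,\sigma\geq\Big(3+\nu+\frac y2\Big)z+y^2+\nu y-(y+3+\nu)^2\frac{z^2}{p^2}\geq0.
\]
In $(r_0,\infty)$ we have $\kappa=3$ and $y-\frac12\leq\frac53a$. By \eqref{sigma1}, \eqref{c0} and Lemma \ref{alg}(i),
\[
r^2p\,\sigma\geq3z+y^2+\frac65\Big(y-\frac12\Big)^+-(y+3)^2\frac{z^2}{p^2}\geq0.
\]
So $S$ is a barrier.

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{T2}]
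(i) Suppose that $u$ is a bound state, with $u(0)>0$. Since $E(r_n)>0$ and $E'\geq0$, we have $E\geq c>0$ in $[1,\infty)$. On the other hand, $E=2(v')^2-v^2-(vv')'$ and $v\in H^1(1,\infty)$. Integrating, we get $vv'\to-\infty$. This is impossible, since $vv'$ is integrable.

(ii) In case (a), $r^\kappa g$ is nondecreasing and somewhere positive. In case (b), $r^3g$ increases to $+\infty$. In case (c), $r^3g\geq1/2$. So in each case (H2) holds and $\liminf_{r\to\infty}r^3g>0$. By Proposition \ref{barrier} and the constructions above, every bound state with $u(0)>0$ is transversal.

By Lemma \ref{small}, Lemma \ref{step} applies with $k=0$ and $b=0$. If $\cG_k=\{\beta_k\}$ and $\cN_{k+1}=(\beta_k,\infty)$, then by Lemma \ref{gap} it applies to $k+1$ with $b=\beta_k$. By induction, $\cG_k=\{\beta_k\}$ for all $k$, with $\beta_0<\beta_1<\cdots$. Every bound state has $u(0)\neq0$ and finitely many nodes, so the list is complete. The remaining statements follow from Lemma \ref{trans} and Proposition \ref{energy}.
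\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
All these potentials satisfy (H1), and in (i) and (ii) $G'$ is positive for large $r$. In (i), and in (ii) with $\alpha\geq0$, the function $rV'$ is nondecreasing. If $N\geq3$, then so is
\[
rG'=rV'+N-1-\frac{(N-1)(N-3)}{2r^2},
\]
and (a) holds with $\kappa=1$. If $N=2$, then (c) holds. In (ii) with $\alpha<0$, (b) holds. For the last statement, (a) holds with $\kappa=1$ and $G'\leq0$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{sec5}

\begin{proof}[Proof of (i)]
We start from $V=0$. Let $G_0$ be the corresponding function $G$, and let $\rho_j(\beta)$ be the $j$-th zero of $u(\cdot;\beta)$. By Lemma \ref{ivp}, $\rho_k$ and $\rho_{k+1}$ are continuous on a half-line $[\bar\beta,\infty)$ and tend to $0$. We take $\bar\beta$ so large that $\rho_{k+1}<1/2$ there. Note that in $(0,1/2]$ we have $G_0'>0$ if $N\leq3$, and $G_0'<0$ if $N\geq4$.

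Let $\beta'$ be the largest maximum point of $\rho_k$ on this half-line. Choose $\beta''>\beta'$ so close to $\beta'$ that
\[
\rho_k(\beta'')<\rho_k(\beta')<\rho_{k+1}(\beta'').
\]
As $r$ decreases to $\rho_k(\beta')$, $z(r;\beta')$ tends to $+\infty$, while $z(r;\beta'')$ stays bounded. So we can fix $\bar r\in(\rho_k(\beta'),1/2)$ and $c>0$ such that both solutions have exactly $k$ zeros in $(0,\bar r]$ and
\[
z(\bar r;\beta'')<c<z(\bar r;\beta').
\]
Continue the two solutions beyond $\bar r$ with the constant $G_0(\bar r)+c$ in place of $G$. The energy is then constant, equal to $v^2(\bar r)(z(\bar r)-c)$. For $\beta''$ it is negative, so no further zero occurs. For $\beta'$ it is positive, so the orbit is periodic and encircles the origin of the $(v,v')$-plane. Fix $R$ larger than the next zero of this solution.

Now choose a smooth $G$ such that $G=G_0$ in $(0,\bar r]$, $G-G_0$ is constant for large $r$, and $G$ approximates $G_0(\bar r)+c$ boundedly and pointwise in $(\bar r,R]$. If $N\leq3$, we can do this with $G'>0$. If $N\geq4$, we can do it so that $G'$ has a single zero, which is simple and lies just to the right of $\bar r$. The corresponding $V$ is smooth, vanishes near $0$, is constant near infinity, and satisfies (V1) and (V2). By continuous dependence, for a good enough approximation,
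\[
\beta'\in\cN_{k+1},\qquad\beta''\in\cP_k,\qquad[\beta',\infty)\subset\cN_k.
\]
The last inclusion holds because $\rho_k(\beta)<\bar r$ for $\beta\geq\beta'$.

Large $\beta$ belong to $\cN_{k+1}$. So, by \eqref{partition} and connectedness, $\cG_k$ meets both $(\beta',\beta'')$ and $(\beta'',\infty)$. Finally, let $b=\sup\{\beta<\beta':\beta\notin\cN_{k+1}\}$, which is positive by Lemma \ref{small}. Since $\cN_{k+1}$ and the sets $\cP_j$ are open, $b<\beta'$ and $b\in\cG_j$ for some $j\leq k$. Lemma \ref{gap} gives $j=k$.
\end{proof}

\begin{proof}[Proof of (ii)]
We prescribe a solution of large mass and read off the potential. Let $\bar r=1/(8N)$ and $0<\e\leq\bar r$, and put
\[
U=e^{-r^2},\qquad\rho=(r^2+\e^2)^{1/2},\qquad h=\rho^{2-N}+\rho^{3-N}.
\]
Fix a smooth $\chi\geq0$ with $\chi=1$ in $[0,\bar r]$ and $\chi=0$ in $[2\bar r,\infty)$. For $\delta>0$, define
\[
u=U+\delta\chi h,\qquad V=\frac{\Delta u}u+\log u^2.
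\]
Then $u$ is a positive bound state for the smooth potential $V$, and $V=2r^2-2N$ for $r\geq2\bar r$. On $[\bar r,2\bar r]$, the function $\chi h$ is bounded in $C^3$ uniformly in $\e$, so $V'=4r+O(\delta)$. We fix $\delta$, independent of $\e$, such that $V'>0$ there.

On $(0,\bar r]$, set $Q_0=\Delta U/U=4r^2-2N$ and $Q_1=\Delta h/h$. A direct computation gives
\[
Q_1=-\frac1{1+\rho}\Big(\frac{N-3}\rho+\frac{(N-1)(N-3)\e^2}{\rho^3}+\frac{N(N-2)\e^2}{\rho^4}\Big).
\]
Since $N\geq4$ and $\rho\leq1/(4N)$, we have
\begin{gather*}
Q_1\leq-\frac1{\rho(1+\rho)}<Q_0,\qquad\Big(\log\frac hU\Big)'\leq r(2-\rho^{-2})<0,\\
\frac{\partial}{\partial\rho}(Q_1+\log h^2)\geq\frac1{\rho^2(1+\rho)}-\frac{2(N-2)}\rho>0.
\end{gather*}
In particular, $\theta=\delta h/u$ is decreasing. From $V=(1-\theta)Q_0+\theta Q_1+\log u^2$ we get
\[
V'=4(1-\theta)r+\theta(Q_1+\log h^2)'+\theta'(Q_1-Q_0)>0\quad\text{in }(0,\bar r].
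\]
Thus $V'>0$ in $(0,\infty)$. Moreover, because $N\geq4$,
\[
\int_{\R^N}u^2\geq\delta^2\int_{|x|<\bar r}\rho^{4-2N}\to\infty\quad\text{as }\e\to0.
\]

The potential satisfies (V1). By \cite[Theorem 1.1 and Proposition 2.1]{ZZ}, there is a positive bound state $\tilde u$ which minimizes $\int w^2$ among the radial $w\in H^1(\R^N)\setminus\{0\}$ with $\int V^+w^2<\infty$ and
\[
\int_{\R^N}\big(|\nabla w|^2+Vw^2-w^2\log w^2\big)=0.
\]
Fix a nonzero radial test function supported in $\{|x|>1\}$. A suitable multiple of it satisfies this constraint, and the multiple does not depend on $\e$. So $\int\tilde u^2$ stays bounded as $\e\to0$, and $\tilde u\neq u$ for small $\e$.
\end{proof}

\appendix
\section{Appendix}

The first proof below is standard; see \cite{CW} for the case $V=0$.

\begin{proof}[Proof of Lemma \ref{ivp}]
By (H1) and H\"older's inequality,
\begin{equation}\label{Kato}
\int_0^1s(1+|\log s|)|V(s)|\d s<\infty.
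\end{equation}
For a solution which is bounded near $0$, the function $r^{N-1}u'$ has a limit at $0$, and this limit must vanish. So \eqref{IV} is equivalent to
\begin{equation}\label{volt}
u(r)=\beta+\int_0^rk(r,s)(V-\log u^2)u\d s,\qquad k(r,s)=s^{N-1}\int_s^rt^{1-N}\d t\leq s\log\frac rs.
\end{equation}
For $\beta>0$, the contraction principle and \eqref{Kato} give a unique solution near $0$, which is $C^1$ in $\beta$. Also $ru'=r^{2-N}\int_0^rs^{N-1}(V-\log u^2)u\d s\to0$. The linear equation \eqref{L} is handled in the same way.

The function $u\log u^2$ has the modulus of continuity $Cs(1+|\log s|)$ on bounded sets and grows like $|u|\log|u|$. So Osgood's lemma gives uniqueness, global existence and continuous dependence, also at $\beta=0$. In particular, a nontrivial solution has no double zero.

Near a simple zero, take $u$ as the independent variable. Then $r$ and $P=u'$ satisfy
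\[
\frac{\mathrm dr}{\mathrm du}=\frac1P,\qquad\frac{\mathrm dP}{\mathrm du}=-\frac{N-1}r+\frac{(V(r)-\log u^2)u}P.
\]
The right sides and their derivatives in $(r,P)$ are continuous. So the $C^1$ dependence on $\beta$ persists across the zero. The coefficient $\log u^2$ in \eqref{L} is locally integrable, so solutions of \eqref{L} continue uniquely across it. This proves (i) and (ii).

For (iii), put $\lambda=(\log\beta^2)^{1/2}$ and $U=\beta^{-1}u(\cdot/\lambda)$. Then
\[
\Delta U+U=\lambda^{-2}\big(V(\cdot/\lambda)-\log U^2\big)U,\qquad U(0)=1,
\]
and $\lambda^{-2}V(\cdot/\lambda)\to0$ in $L^q_{loc}(\R^N)$, because $q>N/2$. By the analogue of \eqref{volt} and Gronwall's lemma, $U$ converges locally uniformly to the regular radial solution of $\Delta U+U=0$. This limit changes sign infinitely often, which gives (iii).

For (iv), let $f(t)=e^{2t}V(e^t)$. Then $f\in L^1(-\infty,0)$, and $r^3V'=f'-2f$ at $r=e^t$. If (iv) fails, there are $\e>0$ and $t_0$ such that $f'<-1$ on the set $\{t\leq t_0:|f(t)|\leq\e\}$. This set is then contained in an interval of length $2\e$, contradicting $f\in L^1$.
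\end{proof}

\begin{Lem}\label{alg}
Let $y\geq0$, $z>0$ and $p=1+z$.
\begin{enumerate}[\rm(i)]
\item We have $3z+y^2+\frac65(y-\frac12)^+\geq(y+3)^2z^2/p^2$.
\item If $0\leq\nu\leq\min\{z/2,y/3\}$, then $(3+\nu+y/2)z+y^2+\nu y\geq(y+3+\nu)^2z^2/p^2$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) For $z\leq1$ this follows from \eqref{CS} with $\kappa=3$. Let $z\geq1$. The function $F_0(y)=3z+y^2-(y+3)^2z^2/p^2$ is decreasing on $[0,1]$, since $z^2/p^2\geq1/4$. So it suffices to show that
\[
p^2\Big(F_0+\frac65\Big(y-\frac12\Big)\Big)=(1+2z)y^2-\frac65(4z^2-2z-1)y+\frac35(5z^3-6z^2+3z-1)
\]
is nonnegative for all $y$. Its discriminant is $-\frac{12}{25}(2z^4+13z^3+12z^2-7z-8)$, which is negative for $z\geq1$.

(ii) Let $F$ be the difference of the two sides, multiplied by $p^2$. It is concave in $\nu$, so it suffices to check the endpoints.

\textbf{Case 1: $\nu=0$.} Using $p^2\geq4z$ and $z^2-z+1\geq\frac34z^2$, we get
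\[
F=(1+2z)y^2-\Big(6z^2-\frac{zp^2}2\Big)y+3z(z^2-z+1)\geq2z(y-z)^2+\frac{z^3}4.
\]

\textbf{Case 2: $\nu=z/2$ and $y\geq3z/2$.} Here
\[
F=(1+2z)y^2-(4z^2-z)y+\frac z4(z+6)(z^2-2z+2).
\]
This is increasing for $y\geq z$. At $y=3z/2$ it equals $\frac z4(z^3-2z^2+5z+12)>0$.

\textbf{Case 3: $y=3\nu$ and $\nu\leq z/2$.} Here
\[
F=3z(z^2-z+1)-\Big(19z-\frac52z^2-\frac52\Big)z\nu+(12+24z-4z^2)\nu^2.
\]
Subtract the nonnegative quantity $2(z-2)^2\nu(z-2\nu)$, and use $11z-\frac12z^2+\frac{11}2\leq9z+\frac{15}2$. We obtain
\[
F\geq3z(z^2-z+1)-\Big(9z+\frac{15}2\Big)z\nu+(28+8z)\nu^2.
\]
The discriminant of this quadratic in $\nu$ is $-z\big(15z^3+105z^2-\frac{1185}4z+336\big)$. It is negative, because $(1185/4)^2<4\cdot105\cdot336$.
\end{proof}

\end{document}
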